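\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}

\begin{document}

\title{\bf Decoupling of Kaluza-Klein multiplets for conformal field theories with M-theory duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every supersymmetric $AdS_5$ solution of $D=11$ or type IIB supergravity admits a consistent truncation to minimal $D=5$ gauged supergravity. For any smooth compact internal space we show that this truncation can be enlarged by any one Kaluza-Klein multiplet, to first order in that multiplet and to all orders in the gravity multiplet. The linear perturbations of any uplifted solution thereby separate completely into finite five-dimensional systems, each fixed by the type of the multiplet and at most two numbers. The proof rests on K\"ahler identities for the generalised $USp(6)$ structure. We find the equations for all hypermultiplets and massless vector multiplets. For every M-theory solution with $b_2(M_6)\ge2$ it follows that the dual thermal plasma is unstable when the $R$-charge chemical potential exceeds $3\pi T$.
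\end{abstract}

\section{Introduction}

The supersymmetric solutions $AdS_5\times_w M_6$ of $D=11$ supergravity were characterised in \cite{gmsw}, where explicit families were also found. Gauntlett, \'O Colg\'ain and Varela \cite{gov} showed that on each of them there is a consistent truncation to minimal $D=5$ gauged supergravity. Charged black branes can therefore be uplifted, and this gave $\eta/s=1/4\pi$ for the dual plasma. The type IIB counterpart was obtained in \cite{gv}, and the general conjecture of \cite{gov,gv} was established in \cite{cjpw} using generalised geometry.

A consistent truncation does not tell us how the discarded modes propagate on an uplifted solution. This information is needed to decide whether a black hole is stable, or to compute a thermal two-point function outside the stress tensor multiplet. One does not expect to be able to keep further modes non-linearly in general \cite{gov,hmp}. Even at linear order the vacuum spectrum is not enough, since a background field strength could couple a given mode to infinitely many others.

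What is known so far relies on special internal spaces. In the vacuum, the multiplet structure has been found for Sasaki-Einstein spaces \cite{est,schmude}, and spectra can be computed on generalised parallelisable spaces \cite{ms,dms} and in a sector of some wrapped M5-brane solutions \cite{bkv}. Away from the vacuum, the fields of maximal $D=5$ supergravity were studied on black holes in \cite{el}, and the equations for the full tower on generalised Scherk-Schwarz backgrounds were derived in \cite{eloy}. For Reissner-Nordstr\"om black holes uplifted on $T^{1,1}$, Buchel \cite{buchel} has recently obtained the equations for several low modes. He notes that for the higher chiral modes, mixing and extra couplings to the electric field cannot be ruled out from the vacuum spectrum.

Here we treat every mode, every smooth compact supersymmetric internal space, and every solution of the minimal theory. We show that the internal wavefunctions split into orthogonal spaces of dimension at most seven, which we call multiplets, and that different multiplets never mix in the linearised equations. The five-dimensional equations for a multiplet depend only on its type and on at most two numbers. They are the same in M-theory and in type IIB, so a calculation on one internal space applies to all the others. The linearisation of the truncation of \cite{gov} is the multiplet of constant functions.

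We give two applications. First, all hypermultiplet scalars are minimally coupled on every uplifted solution. This excludes the mixing left open in \cite{buchel}, and shows that the scalar equation studied in \cite{ghpt} holds for all of them. Second, all massless vector multiplets obey the same equations as on $S^5$. The instability of the $N=4$ plasma found in \cite{giks}, and for the conifold in \cite{buchel}, is therefore present for all of the compact explicit solutions of \cite{gmsw}.

We use the description of the backgrounds in \cite{cs,apw} and the exceptional field theory of \cite{hs}. The idea of building a multiplet from one eigenfunction is taken from the Sasaki-Einstein analysis of \cite{est}. Dolbeault-type complexes in exceptional generalised geometry appear in \cite{tw,aptw}, and K\"ahler identities for torsion-free structures in $O(d,d)$ geometry in \cite{acsst,kupka}. One of our identities expresses the equivariance of the moment maps of \cite{aw,apw}.

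Section 2 introduces the internal operators and states their identities. Section 3 constructs the multiplets. Section 4 presents the enlarged truncation and its applications, and section 5 contains some final remarks. The identities are derived in appendix A and the field equations are analysed in appendix B.

\section{Generalised Geometry and K\"ahler Identities}

Let $AdS_5\times_wM$ be a supersymmetric solution of $D=11$ or type IIB supergravity, with unit $AdS_5$ radius and with $M$ smooth, compact and without boundary. We recall the following from \cite{cs,apw,cjpw}.

The generalised spinor bundle has rank eight. It carries a symplectic form $\langle\,,\rangle$ and a quaternionic conjugation, such that $\langle b,\bar a\rangle$ is the Hermitian product of $a$ and $b$. It splits as $H\oplus U$, where $H$ is spanned by the Killing spinors $e^+$ and $e^-=\overline{e^+}$, with $\langle e^+,e^-\rangle=1$. This defines a $USp(6)$ structure, which can also be specified by a generalised vector $K$ and a triplet $J_\alpha$ generating $su(H)$. There is a compatible generalised connection $D$ whose torsion is a non-zero constant in the $(\mathbf3,\mathbf1)$ of $SU(2)\times USp(6)$. We trivialise densities with the invariant measure, which is $e^{9\lambda}vol_{M_6}$ in the notation of \cite{gmsw}. Since the torsion has no component in the $\mathbf{27}$, we can integrate $D$ by parts.

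Let $\G_n$, $n=0,\dots,3$, denote the smooth sections of $\Lambda^n_0U$, where a subscript $0$ means the trace-free part. These bundles have ranks $1,6,14,14$. We set $(a\otimes b)c=a\langle b,c\rangle$, $a\wedge b=a\otimes b-b\otimes a$ and $a\odot b=a\otimes b+b\otimes a$, so that two-forms are also matrices. The complexified generalised tangent bundle is $\Lambda_0^2(H\oplus U)$, with metric $\tr(VW)$. Using this metric we decompose a generalised vector, and $D$ itself, as
\begin{equation}\label{VD}
V=f\kappa+e^s\wedge v_s+u,\qquad D=\tfrac12\ell\,\kappa+e^s\wedge q_s+P .
\end{equation}
Here $f\in\G_0$, $v_s\in\G_1$, $u\in\G_2$ and $\kappa=\operatorname{diag}(1_H,-\frac131_U)$. The labels $s,t$ take the values $\pm1$ and are summed only when one is raised. We normalise $K=\frac34\kappa$. We also multiply $D$ and the generalised Lie derivative $L$ by an imaginary constant, and choose $e^\pm$, so that $L_K$ is the $R$-charge:
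\begin{equation}
L_Ke^s=-s\,e^s,\qquad L_K=\ell\quad\text{on }\G_n .
\end{equation}

Besides $\ell$, we obtain first order operators by contracting $D$ with the section on which it acts:
\begin{equation}\label{ops}
\begin{aligned}
d_sa&=(q_s\wedge a)_0\in\G_{n+1},&\quad pa&=(P\wedge a)_0\in\G_{n+2},&\quad&a\in\G_n,\\
mv&=Pv\in\G_1,& mu&=\{P,u\}_0\in\G_2 .
\end{aligned}
\end{equation}
The inner products on $\G_0,\G_1,\G_2$ are $\int\bar ff'$, $\int\langle v',\bar v\rangle$ and $\int\tr(\bar uu')$. The scale of the invariant product on $\G_3$ is fixed in appendix A. The operators $\ell$ and $m$ are Hermitian. We refer to $\ell,m,d_s,p,d_s^\dagger,p^\dagger$ as the \emph{generators}, and define
\begin{equation}
\Sigma=d_+^\dagger d_++d_-^\dagger d_-,\qquad \alpha_s=m+\tfrac13(\ell-s),\qquad \beta_s=m-\tfrac23(\ell-s).
\end{equation}

In appendix A we show that $[\ell,d_s]=s\,d_s$ and $[\ell,p]=[\ell,m]=0$, and that the following identities hold. On $\G_0$,
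\begin{gather}
d_{-s}^\dagger d_s=0,\qquad d_-^\dagger d_--d_+^\dagger d_+=\tfrac43\ell,\qquad p^\dagger p=\tfrac43\ell^2+2\Sigma,\label{0a}\\
md_s=-\tfrac13d_s(\ell+2s),\qquad d_s^\dagger p=\tfrac{2s}3d_{-s}(\ell+2s),\qquad d_sp=pd_s,\label{0b}\\
d_s^2=0,\qquad \{d_+,d_-\}=\tfrac23p,\qquad mp=\tfrac23\ell p+[d_+,d_-].\label{0c}
\end{gather}
On $\G_1$,
\begin{gather}
d_{-s}^\dagger d_{-s}=2\alpha_s\beta_s+\tfrac43d_sd_s^\dagger,\qquad d_{-s}^\dagger d_s=-\tfrac43d_sd_{-s}^\dagger,\label{1a}\\
md_s=d_s\big(m-\tfrac13(\ell+s)\big)+\tfrac{2s}3pd_{-s}^\dagger,\qquad d_s^2=0,\qquad d_sd_{-s}=-s\,p\alpha_s,\label{1b}\\
p^\dagger p=\beta_+\beta_-+4(d_+d_+^\dagger+d_-d_-^\dagger),\qquad d_s^\dagger p=pd_s^\dagger-\tfrac s2d_{-s}\beta_{-s}.\label{1c}
\end{gather}
On $\G_2$,
\begin{gather}
(m+\tfrac23\ell)(m-\tfrac13\ell)=\tfrac13pp^\dagger+\tfrac12(d_+d_+^\dagger+d_-d_-^\dagger),\qquad d_s(m-\tfrac13\ell)=-\tfrac s2pd_{-s}^\dagger,\label{2a}\\
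d_{-s}^\dagger d_s=-\tfrac14d_sd_{-s}^\dagger,\qquad d_-^\dagger d_--d_+^\dagger d_+=\tfrac23(m+\tfrac23\ell)+\tfrac14(d_+d_+^\dagger-d_-d_-^\dagger).\label{2b}
\end{gather}
No curvature, flux or warp factor appears in these relations.

\section{Kaluza-Klein Multiplets}

We now show that the identities reduce the space $\G=\bigoplus_n\G_n$ to finite blocks. By a \emph{seed} we mean a non-zero element of one $\G_n$ that is annihilated by $d_\pm^\dagger$ and $p^\dagger$, has $\ell=r$, and obeys one of the conditions below. Its \emph{multiplet} is the span of the listed sections, some of which may vanish.
\begin{center}
\begin{tabular}{llll}
type&seed&condition&multiplet\\ \hline
graviton&$f\in\G_0$&$\Sigma=\sigma$&$f,\ d_\pm f,\ pf,\ mpf,\ pd_\pm f$\\
gravitino&$v\in\G_1$&$m=\sigma$&$v,\ d_\pm v,\ pv$\\
vector&$u\in\G_2$&$m=r/3,\ \Sigma=\sigma$&$u,\ d_\pm u$\\
tensor&$u\in\G_2$&$m=-2r/3\neq0$&$u$\\
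hyper&$w\in\G_3$&&$w$
\end{tabular}
\end{center}
\begin{quote}\em
Each multiplet is preserved by all the generators. Up to unitary equivalence, their action depends only on the type and on $r$ and $\sigma$. The $L^2$ completion of $\G$ is an orthogonal direct sum of multiplets.
\end{quote}

\subsection{Closure}

We treat the first two types together. For a graviton seed let $N_0$ be the span of $f$ and $N_1$ the span of $d_\pm f$. For a gravitino seed let $N_0=0$ and let $N_1$ be the span of $v$. In both cases $\ell$ and $m$ preserve $N_1$, $d_sN_0\subset N_1$ and $d_s^\dagger N_1\subset N_0$. For the graviton this uses \eqref{0a} and \eqref{0b}. Now set
\begin{equation}
N_2=pN_0+d_+N_1+d_-N_1,\qquad N_3=pN_1 .
\end{equation}
These spaces are preserved by $\ell$, and the remaining inclusions are as follows.
\begin{center}
\begin{tabular}{ll}
$p^\dagger N_2\subset N_0$& by \eqref{0a} and the adjoint of the second identity in \eqref{0b},\\
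$d_s^\dagger N_2\subset N_1$& by \eqref{0b} and \eqref{1a},\\
$mN_2\subset N_2$& by \eqref{0c} and \eqref{1b},\\
$d_sN_2\subset N_3$& by \eqref{0b} and \eqref{1b},\\
$p^\dagger N_3\subset N_1$, $d_s^\dagger N_3\subset N_2$& by \eqref{1c}.
\end{tabular}
\end{center}
For the graviton, \eqref{0c} shows that $N_2$ is spanned by $pf$ and $mpf$.

For a vector seed, \eqref{2b} gives $d_{-s}^\dagger d_su=0$ and $d_s^\dagger d_su=(\sigma/2-sr/3)u$. The adjoint of the second identity in \eqref{1c} gives $p^\dagger d_su=0$. For a tensor seed \eqref{2a} gives $d_su=0$. For a hyper seed there is nothing to check.

In each case any product $O$ of generators maps the seed $\varphi$ to a combination of the listed sections, with coefficients determined by $r$ and $\sigma$. The only listed section in the degree of $\varphi$ is $\varphi$ itself. For a unit seed the numbers $(O'\varphi,O\varphi)=(\varphi,O'^\dagger O\varphi)$ are therefore determined, which is the asserted unitary equivalence. For the same reason, orthogonal seeds of equal degree generate orthogonal multiplets.

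\subsection{Completeness}

We first show that
\begin{equation}
\Box_M=\ell^2+\Sigma+d_+d_+^\dagger+d_-d_-^\dagger
\end{equation}
is elliptic on each $\G_n$. At a non-zero covector the symbol of $D$ is a non-zero Hermitian matrix, and the section condition says that its square is a multiple of the identity. If the symbol of $\ell$ vanishes, the $H$ block of this square shows that the symbols $q_\pm$ span a symplectic plane in $U$. A trace-free $n$-form killed by the symbols of both $d_\pm^\dagger$ then lies in the four-dimensional complement of this plane. For $n=3$ it must vanish. For $n\le2$ its wedge product with $q_+$ is already trace-free, and vanishes only if the form does. This proves ellipticity, so the eigenspaces of $\Box_M$ are finite dimensional, smooth and complete.

Suppose that some multiplets have been chosen, and let $C_n$ be the sections in $\G_n$ orthogonal to all of them. The set of generators is closed under adjoints, so it preserves $\bigoplus C_n$. Each multiplet is spanned by eigensections of $\Box_M$, so the closure of $C_n$ also has a basis of smooth eigensections. We proceed by degree, enlarging the chosen family at each step.

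On $\G_0$ we diagonalise the commuting operators $\ell$ and $\Box_M$. This gives a basis of graviton seeds, after which $C_0=0$.

On $C_1$ we now have $d_s^\dagger=0$. By \eqref{1a}, $\Box_M$ is a polynomial in $\ell$ and $m$ there, so we can diagonalise $\ell$ and $m$ on each of its eigenspaces. This gives a basis of gravitino seeds, after which $C_1=0$.

On $C_2$ we now have $d_s^\dagger=p^\dagger=0$. The second identity in \eqref{2a} gives $\Sigma(m-\ell/3)=0$, and its adjoint gives $(m-\ell/3)\Sigma=0$. Thus $\ell$, $m$ and $\Box_M=\ell^2+\Sigma$ commute. By the first identity in \eqref{2a}, each joint eigensection is a vector or a tensor seed. After this $C_2=0$.

Finally $d_s^\dagger=p^\dagger=0$ and $\Box_M=\ell^2$ on $C_3$, which therefore has a basis of hyper seeds. This completes the proof.

\medskip
There is a useful check on the coefficients. Positivity of $d_s^\dagger d_s$ requires $\sigma\ge4|r|/3$ for a graviton seed and $\sigma\ge2|r|/3$ for a vector seed. In terms of $\mathsf m^2=\frac94(r^2+2\sigma)$ these conditions read $\mathsf m^2\ge\frac32|r|(\frac32|r|+4)$ and $\mathsf m^2\ge\frac32|r|(\frac32|r|+2)$. They are the $SU(2,2|1)$ unitarity bounds on the mass of the graviton and of the vector in such multiplets.

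\section{Linear Consistent Truncation}

In this section we add a multiplet to the minimal truncation. We then find the equations for hypermultiplets and massless vector multiplets, and apply the latter to the thermal plasma.

\subsection{The ansatz}

We use the formulation of \cite{hs}, which is equivalent on shell to the untruncated $D=11$ or type IIB theory. Its bosonic fields are a metric $g_{ab}$, vectors $\mathcal A_a$, two-forms $\mathcal B_{ab}$ and a generalised metric $\mathcal M$. All of them depend on $M$ as well as on the five-dimensional coordinates $x^a$. The minimal truncation keeps the $USp(6)$ singlets \cite{cjpw}: $g_{ab}=g_{ab}(x)$, $\mathcal A_a\propto A_a(x)K$, $\mathcal B_{ab}=0$, and $\mathcal M$ equal to its vacuum value $\mathcal M_0$. The covariant derivative is then $\nabla_a-\frac i2A_aL_K$, and with $F=dA$ the field equations are those of \cite{gov}:
\begin{equation}\label{min}
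R_{ab}=-4g_{ab}+\tfrac16\big(F_{ac}F_b{}^c-\tfrac16g_{ab}F^2\big),\qquad d{*F}+\tfrac13F\wedge F=0 .
\end{equation}

Writing $\mathcal M=e^{\Phi}\cdot\mathcal M_0$ with $\Phi$ in the $\mathbf{42}$, the general fluctuation at each $x$ is
\begin{equation}\label{fluct}
\delta g_{ab}\in\G_0,\qquad \delta\mathcal A_a,\ \delta\mathcal B_{ab}\in\G_0\oplus(H\otimes\G_1)\oplus\G_2,\qquad \Phi\in\G_2\oplus(H\otimes\G_3).
\end{equation}
For a multiplet $N=\bigoplus N_n$, our ansatz is to replace each $\G_n$ in \eqref{fluct} by $N_n$. This leaves finitely many five-dimensional fields. They are complex, and real solutions are obtained by taking real parts. Our main result is the following.
\begin{quote}\em
Let $(g,A)$ be any solution of \eqref{min}, and linearise the $D=11$ or type IIB equations about its uplift on $M$. For every multiplet $N$, the ansatz reduces these equations consistently to five-dimensional ones, which depend on $M$ and $N$ only through the type of $N$ and the numbers $r,\sigma$. Every smooth linearised solution is a sum of solutions of this form.
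\end{quote}

To prove it, we show in appendix B that the linearised field operator is a finite sum
\begin{equation}\label{form}
\sum_I\mathcal O_I(g,A)\otimes O_I .
\end{equation}
Here each $\mathcal O_I$ is a matrix of five-dimensional differential operators that does not depend on $M$, and each $O_I$ is a product of generators. By section 3, $N$ and its orthogonal complement are preserved by every $O_I$. The projection onto $N$ therefore commutes with \eqref{form}, so the ansatz is consistent and each projection of a solution is a solution. The sum of these projections is an expansion in eigensections of $\Box_M$, and so converges smoothly. Lastly, the matrices of the $O_I$ on $N$ depend only on the type and on $r,\sigma$.

\subsection{Hypermultiplets and chiral primaries}

For a hyper seed $w$ the only fluctuation is $\Phi=\phi_s(x)\,e^s\wedge w$, where $\phi_s$ has $R$-charge $R_s=r-s$. We will show that
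\begin{equation}\label{KG}
\big(\nabla-\tfrac i2R_sA\big)^2\phi_s=\mathsf m_s^2\phi_s,\qquad \mathsf m_s^2=\tfrac94R_s^2+6sR_s .
\end{equation}

The $\mathbf{27}$ contains no $\Lambda_0^3U$, so $\Phi\cdot K=0$ and $\Phi$ drops out of the vector kinetic term. Only the scalar kinetic term and the potential contribute, and the first gives the left hand side of \eqref{KG}. The potential does not involve $A$, has at most two internal derivatives and conserves $R$-charge. All generators except $\ell$ annihilate $w$. Hence each $\mathsf m_s^2$ is a polynomial in $R_s$ of degree at most two, which is the same for every $M$.

We can fix these polynomials on $S^5$. The sections that are constant in the generalised parallelisation give the fields of $SO(6)$ gauged supergravity \cite{lsw,hs2}. In this frame the structure and the torsion are constant, so $D$ can be chosen with constant coefficients, invariant under the $SU(3)$ that commutes with $K$. The constant sections decompose as
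\begin{equation}\label{su3}
U=\mathbf3+\bar{\mathbf3},\qquad\Lambda_0^2U=\mathbf8+\mathbf3+\bar{\mathbf3},\qquad\Lambda_0^3U=\mathbf1+\mathbf1+\mathbf6+\bar{\mathbf6}.
\end{equation}
The singlets and sextets in $\Lambda_0^3U$ are thus annihilated by $d_s^\dagger$ and $p^\dagger$, and are hyper seeds. The corresponding scalars are $\mathbf6_{4/3}\subset\mathbf{20}'$ with $\mathsf m^2=-4$, $\mathbf1_2+\mathbf6_{-2/3}\subset\mathbf{10}$ with $\mathsf m^2=-3$, their conjugates, and the massless axio-dilaton \cite{krn}. The two members of a pair lie in the same representation and have $R_--R_+=2$. Therefore
\begin{equation}
(R_-,\mathsf m_-^2)=(2,-3),\quad(\tfrac43,-4),\quad(\tfrac23,-3),\quad(0,0).
\end{equation}
Three of these points give \eqref{KG} for $s=-1$ and the fourth is a check. The points for $s=+1$ follow by reversing the sign of the charge.

For $R_->0$, the masses in \eqref{KG} are those of a chiral primary with $\Delta=\frac32R_-$ and of its descendant of dimension $\Delta+1$. There is no mixing and no $F^2$ coupling at any Kaluza-Klein level.

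\subsection{Massless vector multiplets}

Let $\mathcal V\subset\G_2$ be the space spanned by the vector seeds with $r=\sigma=0$. It is annihilated by every generator. For such a seed the two-form drops out, since it enters only through an internal derivative. This leaves a gauge field $\hat A$, with $\hat F=d\hat A$, and a scalar $\phi$.

On $S^5$ the octet in \eqref{su3} lies in $\mathcal V$. Indeed it has $r=0$, it is killed by $d_s,d_s^\dagger,p^\dagger$ because of $SU(3)$ symmetry, and then $m=0$ by \eqref{2a}. Its Cartan components belong to the $U(1)^3$ theory \cite{cvetic}, whose Lagrangian is
\begin{equation}
R+\sum_{I=1}^3\Big(4X_I^{-1}-\tfrac12(\partial\ln X_I)^2-\tfrac14X_I^{-2}(F^I)^2\Big)+\tfrac14\epsilon^{abcde}F^1_{ab}F^2_{cd}A^3_e ,
\end{equation}
with $X_1X_2X_3=1$. We set $X_I=(e^\phi,e^{-\phi},1)$ and $A^I=\frac13A+(\hat A,-\hat A,0)$ and linearise. By section 4.1 the result holds for every seed in $\mathcal V$, on every $M$:
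\begin{equation}\label{vec}
d{*\big(\hat F-\tfrac23\phi F\big)}=\tfrac13F\wedge\hat F,\qquad
\big(\nabla^2+4-\tfrac19F^2\big)\phi=-\tfrac13F^{ab}\hat F_{ab}.
\end{equation}

We next show that such seeds exist. Call $V$ a symmetry if $L_V$ annihilates $K$ and $J_\alpha$. Let $n_F$ be the dimension of the space of vector fields underlying the symmetries, that is, of the flavour isometries. Then $\dim\mathcal V\ge n_F$, and in $D=11$
\begin{equation}\label{count}
\dim\mathcal V\ge n_F+b_2(M_6)-1 .
\end{equation}
In appendix A.4 we show that a symmetry orthogonal to $\mathcal V$ is an $L^2$ limit of sections of the form $L_WK+L_KW$. These have no vector part, and in $D=11$ their two-form part is exact. Both properties pass to the limit. On the other hand, let $\omega$ be a closed two-form with $\int\omega\wedge G_{(4)}=0$. There is a five-form $\omega_5$ with $d\omega_5+\omega\wedge G_{(4)}=0$, and $V=\omega+\omega_5$ has $L_V=0$ by (2.25) and (2.26) of \cite{apw}. The classes of such $\omega$ span a space of dimension at least $b_2-1$. Take one symmetry for each element of a basis of these classes, and one for each element of a basis of the flavour isometries. No non-trivial combination of them is orthogonal to $\mathcal V$, which proves both bounds.

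\subsection{Thermal plasma}

The $R$-charged plasma is dual to the black brane
\begin{equation}
ds^2=-h\,dt^2+\frac{d\rho^2}h+\rho^2d\vec x^{\,2},\qquad h=\rho^2-\frac b{\rho^2}+\frac{Q^2}{\rho^4},\qquad A=3Q\Big(\frac1{\rho_+^2}-\frac1{\rho^2}\Big)dt .
\end{equation}
With $Q>0$ and $z=Q^2/\rho_+^6<2$ we have $b=(1+z)\rho_+^4$ and $T=(2-z)\rho_+/2\pi$. The chemical potential is the boundary value of $A_t/2$, namely $\mu_R=\frac32\sqrt z\,\rho_+$. Thus $z>1$ is equivalent to $\mu_R>3\pi T$. For $S^5$ this is the unstable range found in \cite{giks}, and master equations for the relevant modes are given in \cite{buchel2,buchel}. For completeness we include a short proof that \eqref{vec} has a growing mode.

Take functions $\psi,\chi$ of $(t,\rho)$, and set $\phi=\rho^{-2}\chi\cos kx_1$ and
\begin{equation}
\hat F-\tfrac23\phi F=\frac{k\psi}{\rho^3}\cos kx_1\,d\rho\wedge dt-\frac{\sin kx_1}\rho\,dx_1\wedge\Big(h\,\partial_\rho\psi\,dt+\frac{\partial_t\psi}h\,d\rho\Big).
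\end{equation}
This solves the first equation in \eqref{vec} identically. The second equation and $d\hat F=0$ become
\begin{equation}
\Big[\frac{\partial_t^2}{\rho h}-\partial_\rho\frac h\rho\partial_\rho+\frac{k^2}{\rho^3}\Big]\begin{pmatrix}\psi\\ \chi\end{pmatrix}
+\frac4{\rho^5}\begin{pmatrix}0&Qk\\Qk&b\end{pmatrix}\begin{pmatrix}\psi\\ \chi\end{pmatrix}=0 .
\end{equation}
The matrix is constant. Along its lower eigenvector we get $\partial_t^2\Psi=-\mathcal H\Psi$, where $\mathcal H$ is symmetric in $L^2(d\rho/\rho h)$ and has the quadratic form
\begin{equation}\label{quad}
\int_{\rho_+}^\infty d\rho\,\Big[\frac h\rho\Psi'^2+\Big(\frac{k^2}{\rho^3}-\frac\gamma{\rho^5}\Big)\Psi^2\Big],\qquad \gamma=2\sqrt{b^2+4Q^2k^2}-2b .
\end{equation}
We take the Friedrichs extension. This forbids a $\ln\rho$ term at infinity, and so sets the boundary sources to zero. The negative part of the potential, $-\gamma h/\rho^4$, is bounded and vanishes at both ends, so any negative spectrum consists of eigenvalues.

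Now take $\Psi=1$, cut off slowly in $\ln\rho$ at infinity and in the tortoise coordinate at the horizon. The gradient term can be made arbitrarily small, and \eqref{quad} tends to $k^2/2\rho_+^2-\gamma/4\rho_+^4$. This is negative exactly when
\begin{equation}\label{band}
0<k^2<2(z-1)\rho_+^2 .
\end{equation}
There is then an eigenvalue $-\Omega^2<0$. The mode $e^{\Omega t}\Psi$ is regular on the future horizon and grows. It is not pure gauge, because $\phi$ is gauge invariant and non-zero.

We conclude that the uplifted black brane is unstable for $\mu_R>3\pi T>0$ whenever $\mathcal V\ne0$. By \eqref{count} this includes every solution with a flavour isometry and every $D=11$ solution with $b_2(M_6)\ge2$. The compact explicit solutions of \cite{gmsw} are $S^2$ bundles over a K\"ahler base $B_4$, with $b_2(M_6)=b_2(B_4)+1$, so all of them are covered.

\section{Discussion}

We have separated the internal variables in the linear perturbations of any uplifted solution of minimal $D=5$ gauged supergravity. The internal space enters only through the list of its multiplets and their labels $(r,\sigma)$. No explicit metric, flavour symmetry or parallelisation is needed.

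Finding this list for a given $M$ remains an eigenvalue problem, which we have not solved. We have also written out the five-dimensional equations for only two kinds of multiplet. For the others they are determined by the identities of section 2 and the action of \cite{hs}. The condition $\mu_R>3\pi T$ is sufficient for instability, and other modes may become unstable earlier. For the chiral primaries that question is now reduced to \eqref{KG}.

Our results are classical and of first order in the added multiplet, which at second order will generally source others. They also assume that $M$ is smooth. The identities are local and so remain valid away from brane sources, but completeness would then require a study of the boundary conditions at the sources.

\appendix

\section{Derivation of the Identities}

\subsection{The Lie derivative in components}

The generalised Lie derivative is given in (2.18) of \cite{hs}. By (2.8) of \cite{mus}, the cubic invariant appearing there is $\pm\tr(\{V,W\}W')/\sqrt5$. The singlet torsion lies in the $\mathbf{36}$ of $USp(8)$, and $\mathbf{36}\otimes\mathbf{27}$ contains one $\mathbf{36}$ and no $\mathbf{42}$ or $\mathbf 1$. Hence
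\begin{equation}\label{lie}
L_VW=\tr(VD)W-\tr(WD)V+2\{D,\{V,W\}_0\}_0+\tfrac23[\{X_0,V\},W],
\end{equation}
where $D$ acts on $W$ in the first term and on $V$ in the next two. Here $X_0=e^+\odot e^-$ obeys $X_0e^s=-se^s$, and the last coefficient is fixed by our normalisation of $L_K$.

Let $\epsilon^{+-}=1$ and $\mathbf v=e^s\wedge v_s$. Matrix multiplication gives
\begin{equation}\label{prod}
\begin{gathered}
\{\kappa,\kappa\}_0=\tfrac43\kappa,\qquad\{\kappa,\mathbf v\}=\tfrac23\mathbf v,\qquad\{\kappa,u\}=-\tfrac23u,\qquad\{u,\mathbf v\}=e^s\wedge uv_s,\\
\{\mathbf v,\mathbf v'\}_0=\epsilon^{st}\big(\tfrac12\langle v_s,v_t'\rangle\kappa-(v_s\wedge v_t')_0\big),\qquad
\{u,u'\}_0=\{u,u'\}_{0,U}-\tfrac14\tr(uu')\kappa .
\end{gathered}
\end{equation}
On the left the trace is removed on $H\oplus U$. On the right it is removed on $U$, as in \eqref{ops}. In particular $2\{K,V\}_0=\eta V$, where $\eta(f,v_s,u)=(2f,v_s,-u)$.

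Define $\iota_sv=\langle q_s,v\rangle$ and $\iota_su=uq_s$. Because of the imaginary rescaling, conjugation anticommutes with $D$. It therefore anticommutes with $\ell,m,p,p^\dagger$, while
\begin{equation}\label{conj}
\overline{d_sa}=-s\,d_{-s}\bar a,\qquad\overline{\iota_sa}=-s\,\iota_{-s}\bar a .
\end{equation}
Integration by parts then gives
\begin{equation}\label{adj}
\iota_s=s\,d_{-s}^\dagger\ \text{ on }\G_1,\qquad\iota_s=\tfrac s2d_{-s}^\dagger\ \text{ on }\G_2,\qquad p^\dagger u=\tr(Pu).
\end{equation}
We also have $\dv V\equiv\tr(DV)=\frac43\ell f+2\epsilon^{st}\iota_sv_t+p^\dagger u$.

Set $\sT V=L_VK$. From \eqref{lie} and \eqref{prod}, its components are
\begin{equation}\label{T}
\begin{aligned}
\sT_f&=\tfrac13\ell f+\tfrac12\epsilon^{st}\iota_sv_t+\tfrac14p^\dagger u,\\
\sT_s&=\tfrac43d_sf+\beta_sv_s-\iota_su,\\
\sT_u&=-\tfrac43pf-\epsilon^{st}d_sv_t-(m+\tfrac23\ell)u .
\end{aligned}
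\end{equation}
By \eqref{adj}, $\eta\sT$ is Hermitian for the norm $\frac83\|f\|^2+2\|v_+\|^2+2\|v_-\|^2+\|u\|^2$ of the generalised metric.

Write $L_V=\tr(VD)+\sR(V)$, where $\sR(V)$ lies in the $\mathbf1+\mathbf{36}+\mathbf{42}$. Each of these occurs once in $\mathbf{27}\otimes\mathbf{27}$. The $\mathbf{42}$ part is thus a non-zero multiple of $(D\wedge V)_0$, and the $\mathbf{36}$ part is $c[D,V]+\frac23\{X_0,V\}$ for some $c$. The off-diagonal block of $[D,V]$ is
\[
e^s\odot\big(\tfrac23\ell v_s-\tfrac43d_sf-mv_s+\iota_su\big),
\]
and $[e^s\odot y_s,K]=-e^s\wedge y_s$. Comparing with \eqref{T} gives $c=1$, and shows that the $H\otimes U$ part of $\sR$ is $-e^s\odot\sT_s$. The $su(H)$ and $H\otimes\Lambda^3_0U$ parts are given by
\begin{equation}\label{ZY}
\sZ=-\iota_sv_t\,e^s\odot e^t+\tfrac43fX_0,\qquad \sY_s=d_su+pv_s .
\end{equation}
Together $\sT,\sZ,\sY$ make up $\sR$ modulo $usp(6)$. They vanish if and only if $L_V$ annihilates $K$ and $J_\alpha$.

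We use two properties of $L$ from section 2.1 of \cite{hs}: $[L_V,L_W]=L_{L_VW}$, and the Lie derivative along $L_VW+L_WV$ vanishes. Since $L_K$ fixes $K$ and acts on $J_\alpha$ by a constant matrix, the first property shows that $\sT,\sZ,\sY$ commute with $L_K$. In components this says $[\ell,d_s]=sd_s$ and $[\ell,p]=[\ell,m]=0$.

\subsection{Trivial parameters}

Let $\sS=\sT+L_K$. By the second property, $\sT$, $\sZ$ and $\sY$ vanish on the image of $\sS$. We apply this to the three kinds of component in turn.

For $V=\frac34f\kappa$ we have $\sS V=(\ell f,d_sf,-pf)$. On $\G_0$ this gives
\begin{equation}\label{A0}
\begin{aligned}
\sZ:&\quad\iota_sd_s=0,\quad\iota_+d_-+\iota_-d_+=\tfrac43\ell,&\qquad \sY:&\quad pd_s=d_sp,\\
\sT_f:&\quad\tfrac13\ell^2+\tfrac12\epsilon^{st}\iota_sd_t=\tfrac14p^\dagger p,&\sT_s:&\quad\beta_sd_s+\tfrac43d_s\ell+\iota_sp=0,\\
\sT_u:&\quad(m-\tfrac23\ell)p=[d_+,d_-].
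\end{aligned}
\end{equation}
For $V=e^t\wedge v$ we have $\sS V=(-\frac t2\iota_{-t}v,\ \delta_{st}\alpha_tv,\ t\,d_{-t}v)$. On $\G_1$ this gives
\begin{equation}\label{A1}
\begin{aligned}
\sZ:&\quad\iota_t\alpha_t=0,&\qquad\sT_s:&\quad\delta_{st}\beta_t\alpha_t=t\big(\tfrac23d_s\iota_{-t}+\iota_sd_{-t}\big),\\
\sY:&\quad t\,d_sd_{-t}+\delta_{st}p\alpha_t=0,&\sT_u:&\quad(m+\tfrac23\ell)d_{-t}=d_{-t}\alpha_t+\tfrac23p\iota_{-t}.
\end{aligned}
\end{equation}
For $V=u$ we have $\sS V=(\frac14p^\dagger u,\ -\iota_su,\ (\frac13\ell-m)u)$. On $\G_2$ this gives
\begin{equation}\label{A2}
\begin{gathered}
\sZ:\quad\iota_s^2=0,\quad\{\iota_+,\iota_-\}=-\tfrac13p^\dagger,\qquad\qquad\sY:\quad d_s(\tfrac13\ell-m)=p\iota_s,\\
\sT_u:\quad(m+\tfrac23\ell)(m-\tfrac13\ell)=\tfrac13pp^\dagger-\epsilon^{st}d_s\iota_t .
\end{gathered}
\end{equation}

We now use \eqref{adj}. The adjoint of $\iota_t\alpha_t=0$ is the first identity in \eqref{0b}. The adjoints of the $\sZ$ equations in \eqref{A2} are the first two identities in \eqref{0c}. The rest of \eqref{0a}--\eqref{0c} is then \eqref{A0}. The other equations in \eqref{A1} are \eqref{1a} and \eqref{1b}, and the other equations in \eqref{A2} are \eqref{2a}.

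\subsection{Closure of the gauge algebra}

Applying $[L_V,L_W]=L_{L_VW}$ to the parallel tensors $K,J_\alpha$ shows that
\[
\tr(VD)\sR(W)-\tr(WD)\sR(V)+[\sR(V),\sR(W)]-\sR(L_VW)
\]
lies in $usp(6)$. We will integrate its $su(H)$ part over $M$.

The $su(H)$ part of $[e^s\odot y_s,e^t\odot y'_t]$ is $\langle y_s,y'_t\rangle e^s\odot e^t$. The generators in $H\otimes U$ are compact and those in $H\otimes\Lambda_0^3U$ are non-compact. By invariance of the Killing form, the latter contribute an expression of the same form with a negative coefficient. We scale the product $\int\langle w',\bar w\rangle$ on $\G_3$ so that this coefficient is $-1$.

Next, $\int\sZ(W)=\frac23X_0\int\tr(KW)$ and $K=\{K,K\}_0$. The integral of the cubic invariant is unchanged by $L_V$, so $\int\tr(KL_VW)=-\int\tr(W\eta\sT V)$. Altogether,
\begin{multline}\label{mom}
\int\Big[\dv W\,\sZ(V)-\dv V\,\sZ(W)+[\sZ(V),\sZ(W)]\\
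+\big(\langle\sT_sV,\sT_tW\rangle-\langle\sY_sV,\sY_tW\rangle\big)e^s\odot e^t\Big]=-\tfrac23X_0\int\tr(W\eta\sT V).
\end{multline}
We evaluate this using \eqref{conj} and $[X_0,e^+\odot e^+]=-2e^+\odot e^+$.

For $V=e^+\wedge v$ and $W=e^+\wedge\bar v'$, the coefficient of $e^+\odot e^+$ gives
\begin{equation}
(pv',pv)=(\beta_-v',\beta_+v)+4(\iota_+v',\iota_+v)+4(\iota_-v',\iota_-v).
\end{equation}
For $V=e^t\wedge v$ and $W=\bar u$, the coefficient of $e^t\odot e^t$ gives
\begin{equation}
(d_{-t}u,pv)=t\,(p^\dagger u,\iota_tv)-(\iota_{-t}u,\beta_tv).
\end{equation}
These two equations are \eqref{1c}. For $V=u$ and $W=\bar u'$, the coefficients of $e^+\odot e^+$ and $X_0$ give
\begin{equation}
\begin{gathered}
(d_-u',d_+u)=(\iota_-u',\iota_+u),\\
\sum_ss\big[(\iota_su',\iota_su)-(d_su',d_su)\big]=\tfrac23\big(u',(m+\tfrac23\ell)u\big).
\end{gathered}
\end{equation}
These, with the adjoint of the first, are \eqref{2b}. All the identities of section 2 have now been derived.

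\subsection{Symmetries}

Let $V$ be a symmetry orthogonal to $\mathcal V$. We show that it lies in the closure of the image of $\sS$. Its components in a single multiplet and with a single eigenvalue $\nu$ of $L_K$ are again symmetries orthogonal to $\mathcal V$, so it is enough to treat these. If $\nu\neq0$ then $V=\sS V/\nu$.

If $\nu=0$ then $\sS=\sT$ on this finite dimensional space. The image of $\sS$ consists of symmetries orthogonal to $\mathcal V$. We may therefore subtract from $V$ its projection on this image, and we must show that the remainder vanishes. The remainder obeys $\sT^\dagger V=0$, that is $\sT\eta^{-1}V=0$. Thus \eqref{T} vanishes on both $(f,v_s,u)$ and $(f/2,v_s,-u)$. Adding the two, and using $\ell f=0$ and $\ell v_s=sv_s$, we find
\begin{equation}
\iota_+v_-=\iota_-v_+,\qquad mv_s=-d_sf .
\end{equation}
Then $\sZ=0$ gives $\iota_sv_s=0$ and $\iota_-v_+=\frac23f$. The identity $\iota_-\alpha_-v_+=0$ becomes $(d_+^\dagger d_++\frac49)f=0$, so $f=0$. Hence $mv_s=0$ and $d_\pm^\dagger v_s=0$. Now \eqref{1a} gives $\|d_sv_s\|^2=-\frac{16}9\|v_s\|^2$, so $v_s=0$. Finally $\sT=\sY=0$ says that $u\in\mathcal V$, and so $u=0$.

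\section{The Linearised Field Equations}

We now derive \eqref{form}. Call a bundle \emph{elementary} if it is a sum of copies of the $\Lambda^n_0U$, where $H$ and the five-dimensional indices count as multiplicities. The bundles in \eqref{fluct} are elementary, and so are
\[
\mathbf8=H+U,\qquad\mathbf{48}=U+H\otimes\Lambda_0^2U+\Lambda_0^3U .
\]
Call a section \emph{invariant} if it is a $USp(6)$ singlet and constant on $M$. Call an operator \emph{admissible} if it has the form \eqref{form}. Products and adjoints of admissible operators are admissible, and admissible operators preserve invariant sections.

\subsection{First order maps}

Any constant equivariant projection of $D$ between elementary bundles is admissible. To see this, recall that $D$ transforms as $\mathbf1+\mathbf6+\mathbf6+\mathbf{14}$. The singlet gives $\ell$. The elementary summands of $\mathbf6\otimes\Lambda_0^n$ are $\Lambda_0^{n\pm1}$, once each, and they give $d_s$ and $d_s^\dagger$. For the $\mathbf{14}$, writing $\mathbf{14}'=\Lambda_0^3$, we have $\mathbf{14}\otimes\mathbf1=\mathbf{14}$ and
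\begin{equation}
\begin{gathered}
\mathbf{14}\otimes\mathbf6=\mathbf6+\mathbf{14}'+\mathbf{64},\qquad\mathbf{14}\otimes\mathbf{14}'=\mathbf6+\mathbf{64}+\mathbf{126},\\
\mathbf{14}\otimes\mathbf{14}=\mathbf1+\mathbf{14}+\mathbf{21}+\mathbf{70}+\mathbf{90}.
\end{gathered}
\end{equation}
The elementary summands give exactly $p$, $m$ and $p^\dagger$.

Call a non-linear map between elementary bundles \emph{basic} if it has the form
\begin{equation}
\Xi(\varphi)=B(\varphi)\cdot D\varphi+C(\varphi,\partial_a\varphi),
\end{equation}
where $B$ and $C$ are pointwise, equivariant and independent of $M$. Expand it about an invariant section as $\Xi_0+\Xi_1+\Xi_2+\dots$. Then:
\begin{enumerate}
\item[(i)] $\Xi_0$ is invariant and $\Xi_1$ is admissible;
\item[(ii)] for invariant $c$, the quadratic form $\int c\cdot\Xi_2$ is that of an admissible operator.
\end{enumerate}
The first statement follows from the previous paragraph. For the second, the only term of $c\cdot\Xi_2$ with an internal derivative is an invariant pairing of $\delta\varphi$ with $D\delta\varphi$. It sees only the elementary summands of $D\delta\varphi$.

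Both properties are preserved by composition. Indeed
\begin{equation}
(\Xi\circ\Theta)_1=\Xi_1\Theta_1,\qquad
\int c\cdot(\Xi\circ\Theta)_2=\int c\cdot\Xi_2(\Theta_1,\Theta_1)+\int(\Xi_1^\dagger c)\cdot\Theta_2,
\end{equation}
and $\Xi_1^\dagger c$ is invariant. It is therefore enough to show that each term of the action, or its contribution to the field equations, is a composition of basic maps.

\subsection{The terms of the action}

The action is (1.3) of \cite{hs}. By \eqref{lie}, the derivative $\mathcal D_a$, which is covariantised by the Lie derivative along $\mathcal A_a$, is basic. So is the field strength $\mathcal F_{ab}$. Its two-form term is a multiple of $\sS\eta^{-1}\mathcal B_{ab}$, by (2.19) and (2.30) of \cite{hs}.

The Einstein-Hilbert term is built from $\mathcal D_a$, $\mathcal F_{ab}$ and internal derivatives of fields in $\G_0$. The scalar kinetic term is the square of $e^{-\Phi}\cdot\mathcal D_a\mathcal M$, which is basic with values in the $\mathbf{42}$. The vector kinetic term is pointwise in $g$, $\Phi$ and $\mathcal F$. Using the Bianchi identity (2.37) of \cite{hs}, the variation of the topological term is a constant linear combination of
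\[
d_{MNP}\,\mathcal F^M\wedge\mathcal F^N\wedge\delta\mathcal A^P\qquad\text{and}\qquad\mathcal D\mathcal F^M\wedge\Delta\mathcal B_M ,
\]
where $\Delta\mathcal B$ differs from $\delta\mathcal B$ by a pointwise product of $\mathcal A$ and $\delta\mathcal A$. All of these are compositions of basic maps.

The potential, (1.4) of \cite{hs}, needs more care, since as written it contains the square of the unprojected derivative of $\Phi$. Put $g_{ab}=e^{2\varpi}\tilde g_{ab}$, with $\det\tilde g$ equal to its background value. The potential is the sum of $-\frac14\mathcal M^{MN}\partial_M\tilde g^{ab}\partial_N\tilde g_{ab}$, which is of the required form, and a part depending only on $\mathcal M$ and $\varpi$. Up to a constant factor and a total derivative, the latter is the generalised Ricci scalar $\mathcal R$ \cite{csw,mus}.

We use the generalised Lichnerowicz formula of \cite{csw}; see also (2.52) of \cite{mus}. Let $\hat D$ be a torsion-free connection compatible with $(\mathcal M,\varpi)$. The formula states that, for any spinor $\varepsilon$, $\mathcal R\varepsilon$ is a fixed linear combination of the two composites $\mathbf8\to\mathbf8\to\mathbf8$ and $\mathbf8\to\mathbf{48}\to\mathbf8$ of projections of $\hat D$, acting on $\varepsilon$. For $\varepsilon$ of unit norm, integration by parts gives
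\begin{equation}\label{lich}
\int\mathcal R=\int\big(c_1|(\hat D\varepsilon)_{\mathbf8}|^2+c_2|(\hat D\varepsilon)_{\mathbf{48}}|^2\big),
\end{equation}
with numerical constants $c_1,c_2$ and with the measure of $(\mathcal M,\varpi)$.

Transport the vacuum structure by $e^\Phi$ and by the rescaling $\varpi$, and let $\varepsilon$ be the image of $e^+$. The transported connection preserves $\varepsilon$. Its torsion is the vacuum torsion plus a term linear in $D\Phi$ and $D\varpi$, with pointwise coefficients. The two projections in \eqref{lich} are fixed linear functions of this torsion in the transported frame. They are therefore basic maps of $(\Phi,\varpi)$, with values in the elementary bundles $\mathbf8$ and $\mathbf{48}$. Hence the potential is also of the required form, and \eqref{form} follows.

The gauge transformations of \cite{hs} are basic maps of the fields and parameters, so their linearisations preserve each multiplet. The fermions of \cite{mus} lie in the $\mathbf8$ and $\mathbf{48}$. On an uplifted solution their linear equations are of first order with invariant coefficients. They are thus admissible, and the fermions separate into the same multiplets.

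\end{document}
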